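\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S_{N,\lambda,q}}
\newcommand{\dist}{\mathsf d}

\begin{document}
\title[Stability for reverse HLS]{Stability for reverse Hardy-Littlewood-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the reverse Hardy-Littlewood-Sobolev inequalities of Dolbeault, Frank and Hoffmann by a quadratic remainder term. The result holds for all admissible parameters, including those for which the optimizers are not explicit or carry a Dirac mass. For each exponent $\lambda$ of the kernel, the best constant in the remainder is of order $1/N$, uniformly in the Lebesgue exponent $q$. We compute it when $2\le\lambda\le4$ and $q\ge1/2$. We also show that the deficit controls the relative entropy.
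\end{abstract}
\maketitle

The subject of this paper is the deficit in the following inequality. Given $N\ge1$, $\lambda>0$, $0<q<1$ and a function $\rho\ge0$ on $\R^N$, put
$$
I_\lambda[\rho]:=\iint_{\R^N\times\R^N}\rho(x)\,|x-y|^\lambda\rho(y)\,dx\,dy\,,\qquad\alpha:=\frac{2N-q\,(2N+\lambda)}{N\,(1-q)}\,.
$$
J.~Dolbeault, R.L.~Frank and F.~Hoffmann showed in~\cite[Theorem~1]{DFH}, see also~\cite{CDDFH}, that the best constant in
\begin{equation}\label{rHLS}
I_\lambda[\rho]\ge\cC_{N,\lambda,q}\Big(\int\rho\Big)^\alpha\Big(\int\rho^q\Big)^{(2-\alpha)/q},\qquad0\le\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)\,,
\end{equation}
is positive exactly when $q>N/(N+\lambda)$, that is, $\alpha<1$. We assume this from now on. They proved that equality is attained if $N\le2$ or $q\ge\min\{1-2/N,\,2N/(2N+\lambda)\}$, which covers all $\lambda\le2$. They also proved that the relaxed quotient
$$
\mathcal Q[\rho,M]:=\frac{I_\lambda[\rho]+2M\int|x|^\lambda\rho}{\big(\int\rho+M\big)^\alpha\big(\int\rho^q\big)^{(2-\alpha)/q}}\,,
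$$
in which $M\ge0$ stands for a Dirac mass at the origin, always attains its infimum $\cC_{N,\lambda,q}$ at a pair $(\rho_*,M_*)$ with $\rho_*$ positive, radial and non-increasing~\cite[Propositions~8 and~10, Lemma~9]{DFH}. We fix such a pair, with $M_*=0$ if $\lambda\le2$, and normalize it by $\int\rho_*+M_*=\int\rho_*^q=1$. The distance to its orbit is measured by
$$
\dist[\rho]:=\inf_{a\in\R^N,\ \tau>0}\left\|\frac{\rho^q}{\int\rho^q}-\tau^N\rho_*^q\big(\tau\,(\cdot-a)\big)\right\|_{\mathrm L^1(\R^N)}.
$$
Let $\cS$ be the largest constant such that
\begin{equation}\label{stab}
I_\lambda[\rho]\ge\cC_{N,\lambda,q}\Big(\int\rho\Big)^\alpha\Big(\int\rho^q\Big)^{(2-\alpha)/q}\Big(1+\cS\,\dist[\rho]^2\Big)
\end{equation}
for all $0\le\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)$, $\rho\not\equiv0$. The main theorem says that this constant is positive and gives its size.

\begin{theorem}\label{main}
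For every $\lambda>0$ there is a $\kappa_\lambda>0$ such that, for all $N\ge1$ and all $N/(N+\lambda)<q<1$,
$$
\kappa_\lambda\,\frac\lambda N\le\cS\le\frac\lambda{2Nq}\,.
$$
One can take $\kappa_\lambda=1/2$ if $2\le\lambda\le4$ and $\kappa_\lambda=100^{-\lambda}$ if $\lambda>4$. If $\lambda<2$ and $N\ge2$, then $\kappa_\lambda$ can be replaced by a universal constant. If $2\le\lambda\le4$ and $q\ge1/2$, then
$$
\cS=\frac\lambda{2Nq}\,.
$$
\end{theorem}

Since $1/q<1+\lambda$, both bounds are of order $1/N$, uniformly in $q$. In particular, nothing degenerates as $q\to N/(N+\lambda)$, where $\cC_{N,\lambda,q}\to0$, nor when a Dirac mass appears. The exponent $2$ in~\eqref{stab} cannot be lowered. We do not obtain the optimal dependence on $\lambda$ as $\lambda\to\infty$; see Remark~\ref{open}. If the constant is allowed to depend on all parameters, then $\dist^2$ can be replaced by a stronger quantity.

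\begin{theorem}\label{entropy}
Let $N\ge1$, $\lambda>0$ and $N/(N+\lambda)<q<1$. There is a $c=c(N,\lambda,q)>0$ such that, for all $\rho\ge0$ with $\int\rho=\int\rho^q=1$,
$$
I_\lambda[\rho]-\cC_{N,\lambda,q}\ge c\,\inf_{a\in\R^N}\Big(\int_{\R^N}\rho_*(x-a)^{q-1}\rho(x)\,dx-1\Big).
$$
\end{theorem}

The normalization can always be achieved by scaling and homogeneity. For $a=0$ the term in parentheses equals $q^{-1}\int\big(\rho_*^q+q\,\rho_*^{q-1}(\rho-\rho_*)-\rho^q\big)$, which is the relative entropy used for fast diffusion equations.

\medskip
The conformally invariant case $\alpha=0$ of~\eqref{rHLS} is due to J.~Dou and M.~Zhu~\cite{DZ} and W.~Beckner~\cite{Be}; see also~\cite{NN}. In that case, and for $\lambda=2$, the optimizers are explicit. Uniqueness was obtained in~\cite{CDDFH} if $2\le\lambda\le4$, or if $\lambda\ge1$ and $q\ge1-1/N$. J.A.~Carrillo, M.G.~Delgadino, R.L.~Frank and M.~Lewin~\cite{CDFL} proved that $M_*>0$ does occur for $\lambda=4$ and $N\ge6$. Operator and half-space versions of~\eqref{rHLS} can be found in~\cite{GPX}.

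Remainder terms like the one in~\eqref{stab} go back to G.~Bianchi and H.~Egnell~\cite{BE}. Their optimal dependence on the dimension was found in~\cite{DEFFL} for Sobolev's inequality and in~\cite{CLT} for the usual HLS inequality. Reverse Sobolev inequalities are treated in~\cite{GYZ,Ko}. All these results rely on conformal invariance and on explicit optimizers, and neither is available here.

\medskip
Inequality~\eqref{rHLS} is motivated by the equation $\partial_t\rho=\Delta\rho^q+\lambda^{-1}\,\nabla\cdot(\rho\,\nabla|\cdot|^\lambda*\rho)$ and its free energy $\mathcal F[\rho]=\frac1{2\lambda}I_\lambda[\rho]-\frac1{1-q}\int\rho^q$. Let $\mathcal F_*<0$ be the infimum of $\mathcal F$ over probability densities.

\begin{corollary}\label{cor}
Every probability density $\rho\in\mathrm L^q(\R^N)$ satisfies
$$
\mathcal F[\rho]\ge\mathcal F_*\,\big(1+\cS\,\dist[\rho]^2\big)^{-\frac{N(1-q)}{\lambda-N(1-q)}}\,.
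$$
\end{corollary}

Indeed, the minimum of $\mathcal F$ over the mass preserving dilations of $\rho$ is a negative constant times $\mathcal Q[\rho,0]^{-N(1-q)/(\lambda-N(1-q))}$.

The proof of the lower bound in Theorem~\ref{main} uses neither compactness nor spectral analysis. We compare a radial function with $\rho_*$ by a monotone transport along which the problem is convex. For $\lambda>4$ we transport $\rho^q$, in the spirit of F.~Barthe~\cite{Ba}. For $\lambda<2$ we match level sets by their mass, as in~\cite{DYY}, and use a tangent inequality for the kernel similar to the one in~\cite{CCH}. General functions are handled by two dimension-free versions of Riesz's rearrangement inequality with remainder. They build on ideas of X.~Yan and Y.~Yao~\cite{YY}, who used a truncated quadratic kernel and optimal transport for bounded densities with support of finite measure.

\section{Validity of the improved inequality for $\lambda\ge2$}

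This section is devoted to the following part of Theorem~\ref{main}.

\begin{proposition}\label{large}
\begin{enumerate}
\item If $2\le\lambda\le4$, then $\cS\ge\lambda/(2N)$. If moreover $q\ge1/2$, then $\cS\ge\lambda/(2Nq)$.
\item If $\lambda>4$, then $\cS\ge100^{-\lambda}\,\lambda/N$.
\end{enumerate}
\end{proposition}

We begin with notation that is used for all $\lambda>0$. Let
$$
\cC:=\cC_{N,\lambda,q}\,,\qquad\gamma:=\frac\lambda N\,,\qquad b:=\frac{1-q}q=\frac\gamma{2-\alpha}\,,\qquad\beta:=Nb<\lambda\,,
$$
and let $\mu_*$ be the sum of $\rho_*\,dx$ and the mass $M_*$ at the origin. The Euler--Lagrange equations for $\mathcal Q$ (see~\cite[Section~3]{CDDFH}) read
\begin{equation}\label{EL}
u:=|\cdot|^\lambda*\mu_*-\tfrac\alpha2\,\cC=\big(1-\tfrac\alpha2\big)\,\cC\,\rho_*^{q-1}\,,\qquad u(0)\ge0\,,\qquad M_*\,u(0)=0\,.
\end{equation}
We regard radial functions as functions of $r=|x|$ and set $p(r):=r\,u'(r)/u(r)$. We call $\rho$ \emph{normalized} if $\int\rho=\int\rho^q=1$ and $I_\lambda[\rho]<\infty$. It suffices to consider such functions. We write $\delta:=I_\lambda[\rho]/\cC-1$ for the deficit and $\rho^\sharp$ for the symmetric non-increasing rearrangement. With $H[\rho|\sigma]:=\int\sigma^{q-1}\rho-1$, we deduce from~\eqref{EL} that
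\begin{equation}\label{identity}
\delta=(2-\alpha)\,H[\rho|\rho_*]+I_\lambda[\rho-\mu_*]/\cC\,.
\end{equation}
Finally, for $\zeta>0$,
\begin{equation}\label{Lambda}
\Lambda(\zeta):=\zeta-1-\log\zeta\ge\frac{(\zeta-1)^2}{2\,(1+|\zeta-1|)}\,.
\end{equation}

\begin{lemma}\label{pinsker}
Let $\int\rho^q=\int\sigma^q=1$ with $\sigma>0$. Then $H[\rho|\sigma]\ge\frac b2\,\|\rho^q-\sigma^q\|_1^2$. If $q\ge1/2$, then $\frac b2$ can be replaced by $\frac b{2q}$.
\end{lemma}

\begin{proof}
These are known inequalities of Pinsker type. Let $s=\rho^q/\sigma^q$ and let $\E$ denote integration against $\sigma^q$. Then $H=\E\,s^{1+b}-1\ge b\,\E\,s\log s\ge\frac b2\,(\E|s-1|)^2$ by Pinsker's inequality. If $b\le1$, Taylor's formula and Jensen's inequality give
$$
s^{1+b}-1-(1+b)(s-1)\ge\tfrac b{2q}\,(s-1)^2\big(\tfrac{2+s}3\big)^{b-1}\,.
$$
Since $\E\big(\frac{2+s}3\big)^{1-b}\le1$, the Cauchy--Schwarz inequality gives the second claim.
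\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}. Part (1)]
We use the convexity observed by O.~Lopes~\cite{Lo}, as in~\cite{CDDFH,CDFL}. Translate $\rho$ so that $\int x\,\rho=0$. Then $\rho-\mu_*$ has zero mass and zero first moments. For $2<\lambda<4$ we have
$$
|x|^\lambda=c\int\big(\cos(\xi\cdot x)-1+\tfrac12(\xi\cdot x)^2\big)\,|\xi|^{-N-\lambda}\,d\xi
$$
with $c>0$, and hence $I_\lambda[\rho-\mu_*]\ge0$. This is also true for $\lambda=2$ and, by continuity, for $\lambda=4$. We conclude by~\eqref{identity} and Lemma~\ref{pinsker}.
\end{proof}

For other values of $\lambda$ the last term in~\eqref{identity} can be negative. The next two lemmas will be used both for $\lambda>4$ and for $\lambda<2$. With $X$, $Y$ independent and uniform on the unit ball, let
$$
k_\lambda(R,S):=\E\,|RX-SY|^\lambda\,,\qquad v_S(|x|):=\E\,|x-SY|^\lambda\,.
$$
We call a positive function \emph{log-log convex} if its logarithm is a convex function of the logarithms of its variables. This property is preserved by products, sums and integrals.

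\begin{lemma}\label{kernel}
For all $\lambda>0$ the function $k_\lambda$ is log-log convex. If $\lambda\le2$, it is a convex function of $(R^\lambda,S^\lambda)$ and
\begin{equation}\label{kbounds}
0<v_S'(r)\le A\,\lambda\,r\max(r,S)^{\lambda-2}\,,\qquad\frac16\le\frac{\partial_Rk_\lambda(R,S)}{\lambda\,R\max(R,S)^{\lambda-2}}\le A\,,
\end{equation}
where $A:=1$ if $N+\lambda>2$ and $A:=1/\lambda$ otherwise. If $\lambda\le2\le N$, then $v_S$ is a convex function of $r^\lambda$.
\end{lemma}

\begin{proof}
If $N+\lambda>2$, the divergence theorem gives
\begin{equation}\label{div}
v_S'(r)=c_\lambda\,r\,k_{\lambda-2}(r,S)\,,\qquad c_\lambda:=\lambda\,(N+\lambda-2)/N\,.
\end{equation}
Assume in addition that $\lambda\le2$. A convolution of symmetric non-increasing functions is symmetric non-increasing, so $k_{\lambda-2}$ is non-increasing in each variable. Since $c_\lambda\,k_{\lambda-2}(r,0)=\lambda\,r^{\lambda-2}$, we obtain the bound on $v_S'$. Also, $r^{1-\lambda}v_S'(r)=c_\lambda\,k_{\lambda-2}(1,S/r)$ is non-decreasing in $r$, which is the last assertion. From $\partial_Rk_\lambda=\E\,|X|\,v_S'(R|X|)$ we see that $\partial_Rk_\lambda/R$ is non-increasing in $R$ and in $S$.

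If $N=1$ and $\lambda\le1$, then
$$
v_S'(r)=\frac{(S+r)^\lambda-|S-r|^\lambda}{2S}\le\frac{\min(r,S)}S\,(S+r)^{\lambda-1}\,,
$$
which gives the bound on $v_S'$. For $R<S$,
$$
k_\lambda(R,S)=\frac{(S+R)^{\lambda+2}-(S-R)^{\lambda+2}}{2\,(\lambda+1)(\lambda+2)\,RS}=\sum_{j\ge0}\binom{\lambda+2}{2j+1}\frac{R^{2j}S^{\lambda-2j}}{(\lambda+1)(\lambda+2)}\,.
$$
All coefficients are nonnegative. Hence $\partial_Rk_\lambda\ge\frac\lambda3\,RS^{\lambda-2}$ and $\partial_R\partial_Sk_\lambda\le0$ for $R<S$. By symmetry, $\partial_Rk_\lambda$ is non-increasing in $S$ on all of $(0,\infty)$.

In both cases, $\partial_Rk_\lambda(1,1)=\frac\lambda2\,k_\lambda(1,1)\ge\frac\lambda2\,k_\lambda(1,0)\ge\frac\lambda6$. Together with the above, this gives the lower bound on $\partial_Rk_\lambda$. The upper bound follows from the one on $v_S'$. By homogeneity, $R^{1-\lambda}\,\partial_Rk_\lambda$ and $R\,\partial_Rk_\lambda/k_\lambda$ depend only on $S/R$. They are non-increasing in $S$, hence non-decreasing in $R$. Using homogeneity again, we obtain both convexity properties of $k_\lambda$.

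For $\lambda>2$, \eqref{div} gives $v_S(r)=v_1(0)\,S^\lambda+c_\lambda\,r^2\int_0^1k_{\lambda-2}(tr,S)\,t\,dt$, and the log-log convexity of $k_\lambda=\E\,v_S(R|X|)$ follows by induction.
\end{proof}

\begin{lemma}\label{oneD}
Let $h$ be a unimodal probability density on an open interval, with mode $s_0$, and let $T$ be increasing and locally bi-Lipschitz on that interval. Then the push-forward $T_\#h$ satisfies
$$
\big\|T_\#h-h\big(\cdot-T(s_0)+s_0\big)\big\|_1\le2\int h\,|T'-1|\,.
$$
\end{lemma}

\begin{proof}
We may assume that $s_0=T(s_0)=0$. Then $h$ is a superposition of indicator functions of intervals with an endpoint at $0$, so it suffices to consider $h=\mathbf 1_J$ with $J=(0,l)$. Both $T_\#\mathbf 1_J$ and $\mathbf 1_J$ have mass $l$. Their minimum has mass $\int_0^{l'}\min(1,T')$, where $(0,l')=J\cap T^{-1}(J)$. Either $l=l'$ or $l=\int_0^{l'}T'$, and in both cases this mass is at least $l-\int_J|T'-1|$.
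\end{proof}

For the rest of this section let $\lambda>4$. Let $K(r,s)$ be the average of $|x-y|^\lambda-|x|^\lambda-|y|^\lambda$ over $|x|=r$, $|y|=s$. It vanishes if $rs=0$, and the divergence theorem in each variable yields
\begin{equation}\label{K}
K(r,s)=c_\lambda\,c_{\lambda-2}\,r^2s^2\int_0^1\!\!\int_0^1k_{\lambda-4}(tr,t's)\,t\,t'\,dt\,dt'\,.
\end{equation}
Thus $K$ is log-log convex, and both $K$ and $r\,\partial_rK$ are comparable to $r^2s^2(r+s)^{\lambda-4}$. For radial functions we define
\begin{gather*}
U_\sigma(x):=\int K(|x|,|y|)\,\sigma(y)\,dy+|x|^\lambda+u(0)\,,\\
\mathcal B[\sigma_1,\sigma_2]:=\int U_{\sigma_1}\,\sigma_2+\int\big(|x|^\lambda+u(0)\big)\,\sigma_1\,.
\end{gather*}
The form $\mathcal B$ is symmetric. If $\int\sigma=1$, then $U_\sigma-|\cdot|^\lambda*\sigma$ is constant and $\mathcal B[\sigma,\sigma]=I_\lambda[\sigma]+2\,u(0)$. By~\eqref{EL}, $U_{\rho_*}=u$ and $\mathcal B[\rho_*,\rho_*]=\cC+2\,u(0)$, whether or not $M_*=0$. The next lemma has no mass constraint, which is why the Dirac mass plays no role.

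\begin{lemma}\label{radial}
Let $\lambda>4$ and let $\sigma_1$, $\sigma_2$ be symmetric non-increasing, with $\int\sigma_i^q=1$ and $\int(1+|x|^\lambda)\,\sigma_i<\infty$. Then
$$
\mathcal B[\sigma_1,\sigma_2]\ge\cC+2\,u(0)+\frac{\gamma\,\cC}{32}\,\big(\dist[\sigma_1]^2+\dist[\sigma_2]^2\big)\,.
$$
\end{lemma}

\begin{proof}
Let $h$ and $h_i$ be the densities of $\log|x|$ under $\rho_*^q\,dx$ and $\sigma_i^q\,dx$. By~\eqref{EL},
\begin{equation}\label{hprime}
b\,h'(s)=\big(\beta-p(e^s)\big)\,h(s)\,.
\end{equation}
Since $u=U_{\rho_*}$ is log-log convex, $p$ is non-decreasing, and so $h$ is unimodal. Moreover $0\le p\le\lambda$. Let $T_i(s)=s+\phi_i(s)$ be the increasing map that pushes $h$ to $h_i$. It is locally bi-Lipschitz. We put $J_i:=e^{N\phi_i}\,T_i'$ and evaluate $\phi_i$, $J_i$ at $s=\log|x|$. Then $\sigma_i(e^{\phi_i}x)^q\,J_i=\rho_*(x)^q$, so that for all $G\ge0$,
$$
\int G\,\sigma_i\,dx=\int G(e^{\phi_i}x)\,J_i^{-b}\,\rho_*\,dx\,.
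$$
By log-log convexity and $e^z\ge1+z$,
\begin{gather*}
K(e^{\phi_1}r_1,e^{\phi_2}r_2)\,(J_1J_2)^{-b}\ge K(r_1,r_2)+\sum_{i=1,2}\big(\phi_i\,r_i\,\partial_{r_i}K-b\,K\log J_i\big)\,,\\
\big(e^{\lambda\phi_i}r^\lambda+u(0)\big)\,J_i^{-b}\ge\big(r^\lambda+u(0)\big)\,(1-b\log J_i)+\lambda\,r^\lambda\phi_i\,.
\end{gather*}

Before integrating, note that $\int\sigma_i^q\,\big|\log|x|\big|<\infty$ by H\"older's inequality and $q>N/(N+\lambda)$, and likewise for $\rho_*$. Hence $\phi_i\in\mathrm L^1(h\,ds)$. Since $|h'|\le C\,h$ and $\phi_i'\ge-1$, it follows that $\int h\,\phi_i'=-\int h'\phi_i$, with both integrals absolutely convergent. Using $u\,\rho_*=(1-\frac\alpha2)\,\cC\,\rho_*^q$ and~\eqref{hprime}, we now obtain
\begin{equation}\label{radialbound}
\begin{aligned}
\mathcal B[\sigma_1,\sigma_2]-\mathcal B[\rho_*,\rho_*]&\ge\sum_i\int\big(r\,u'\,\phi_i-b\,u\log J_i\big)\,\rho_*\,dx\\
&=\frac{\gamma\,\cC}2\sum_i\int\big(-h'\phi_i-h\log T_i'\big)\,ds=\frac{\gamma\,\cC}2\sum_i\int h\,\Lambda(T_i')\,ds\,.
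\end{aligned}
\end{equation}
Translations in $s$ are dilations in $x$, so $\int h\,|T_i'-1|\ge\dist[\sigma_i]/2$ by Lemma~\ref{oneD}. The right side of~\eqref{Lambda} is convex and increasing in $|\zeta-1|$, and $\dist\le2$. Therefore $\int h\,\Lambda(T_i')\ge\dist[\sigma_i]^2/16$.
\end{proof}

\begin{lemma}\label{riesz1}
Let $\lambda>4$ and let $\rho$ be a probability density with $I_\lambda[\rho]<\infty$ and $\int x\,\rho=0$. Then, with $\Psi:=|\cdot|^\lambda*\rho^\sharp$,
$$
\int\Psi\,(\rho-\rho^\sharp)\le\tfrac12\,\lambda\,24^\lambda\,\big(I_\lambda[\rho]-I_\lambda[\rho^\sharp]\big)\,.
$$
\end{lemma}

\begin{proof}
By monotone approximation, followed by normalizing and centering, we may assume that $\rho$ is a simple function with bounded support.

\emph{Step 1.} Let $E$ be a superlevel set of $\rho$ and $|B_R|=|E|$. By the theorem of Brenier and McCann (see~\cite{Mc}), there is a convex $\Phi$ such that $\nabla\Phi$ pushes $\mathbf 1_{B_R}$ to $\mathbf 1_E$ and $\det D^2\Phi=1$ almost everywhere in $B_R$. Hence $\Delta\Phi\ge N$ in $B_R$ in the sense of distributions. Since $\Psi$ is radially increasing,
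$$
\int_{B_R}\nabla\Psi\cdot(\nabla\Phi-x)\,dx=\int_{B_R}\big(\Psi(R)-\Psi\big)\,(\Delta\Phi-N)\ge0\,.
$$
Superposing these maps, we obtain random vectors $Y$, $V$ such that $Y$ has density $\rho^\sharp$, $Y+V$ has density $\rho$, $\E\,V=0$ and $F:=\E\,\nabla\Psi(Y)\cdot V\ge0$. Let $(Y_i,V_i)$, $i=1,2,3$, be independent copies and $Z:=Y_1-Y_2$. With $s:=\lambda-2$ and $\mathcal R(z,v):=|z+v|^\lambda-|z|^\lambda-\lambda\,|z|^sz\cdot v$, we have
$$
I_\lambda[\rho]-I_\lambda[\rho^\sharp]=2F+\E\,\mathcal R(Z,V_1-V_2)\,,\qquad\int\Psi\,(\rho-\rho^\sharp)=F+\E\,\mathcal R(Z,V_1)\,.
$$
Taylor's formula gives
$$
\frac\lambda{64}\,4^{-s}\le\frac{\mathcal R(z,v)}{|z|^s|v|^2+|v|^\lambda}\le\lambda^2\,2^{s-2}\,.
$$
For the lower bound we used that $|z+tv|\ge\max(|z|,|v|)/4$ either for all $t\in[0,\frac14]$ or for all $t\in[\frac34,1]$. The ratio of the two constants is $\lambda\,8^\lambda/4$. By Jensen's inequality, $\E|V_1|^\lambda\le\E|V_1-V_2|^\lambda$. It therefore remains to prove that
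\begin{equation}\label{poincare}
\E\,|Z|^s|V_1|^2\le2\cdot3^\lambda\,\mathcal E\,,\qquad\mathcal E:=\E\,|Z|^s|V_1-V_2|^2\,.
\end{equation}

\emph{Step 2.} Let $D_\pm:=\min_{i=1,2}|Y_i\mp Y_3|$. Then $2\,|Y_3|\le D_++|Z|+D_-$, so that $(2\,|Y_3|/3)^s\le D_+^s+|Z|^s+D_-^s$. We multiply by $|V_1-V_2|^2$ and take expectations. The terms with $D_+$ and $D_-$ are equal because the law of $Y_3$ is even. The first one is at most $4\,\mathcal E$, since $|V_1-V_2|^2\le2\,|V_1-V_3|^2+2\,|V_2-V_3|^2$. Hence
$$
2\,(2/3)^s\;\E|Y|^s\;\E|V|^2\le9\,\mathcal E\,.
$$
Distinguishing the cases $|Y_2|\ge|Y_1|$ and $|Y_2|<|Y_1|$, we also find that
$$
|Z|^s|V_1|^2\le2^s\,|Y_2|^s|V_1|^2+2\,|Z|^s|V_1-V_2|^2+2^{s+1}\,|Y_1|^s|V_2|^2\,.
$$
Thus $\E\,|Z|^s|V_1|^2\le(2+\frac{27}2\,3^s)\,\mathcal E$, which implies~\eqref{poincare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}. Part (2)]
Let $\rho$ be normalized with $\int x\,\rho=0$, and let $U:=U_{\rho^\sharp}$. By~\eqref{K}, both $U$ and $u$ are comparable to $u(0)+|x|^2+|x|^\lambda$. Hence there is a multiple $\sigma$ of $U^{-1/(1-q)}$ with $\int\sigma^q=1$, and it is admissible in Lemma~\ref{radial}. By Lemmas~\ref{radial} and~\ref{riesz1} and $I_\lambda[\rho^\sharp]\ge\cC$,
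\begin{align*}
\int U\,(\rho-\sigma)&=\int U\,(\rho-\rho^\sharp)+\mathcal B[\rho^\sharp,\rho^\sharp]-\mathcal B[\rho^\sharp,\sigma]\\
&\le\tfrac12\,\lambda\,24^\lambda\,\cC\,\delta-\frac{\gamma\,\cC}{32}\,\dist[\sigma]^2\,.
\end{align*}
On the other hand, $K\ge0$ and $u(0)\ge\max(0,-\alpha)\,\cC/2$ give
$$
\int U\rho\ge\int U\rho^\sharp\ge\tfrac12\,I_\lambda[\rho^\sharp]+u(0)\ge\tfrac14\,(2-\alpha)\,\cC\,.
$$
With $\theta:=\|\rho^q-\sigma^q\|_1\le2$, Lemma~\ref{pinsker} and $b\le\lambda$ therefore yield
$$
\int U\,(\rho-\sigma)=\frac{H[\rho|\sigma]}{1+H[\rho|\sigma]}\int U\rho\ge\frac{\gamma\,\cC\,\theta^2}{8+16\,\lambda}\,.
$$
Since $\dist[\rho]\le\theta+\dist[\sigma]$, the Cauchy--Schwarz inequality shows that
$$
\gamma\,\dist[\rho]^2\le\lambda\,(8\,\lambda+20)\,24^\lambda\,\delta\le100^\lambda\,\delta\,.\qedhere
$$
\end{proof}

\section{Validity of the improved inequality for $\lambda<2$}

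For $\lambda<2$ the kernel $K$ is negative and a different argument is needed. In this section $c$ and $C$ denote positive constants which are universal if $N\ge2$ and depend only on $\lambda$ if $N=1$.

\begin{proposition}\label{small}
If $0<\lambda<2$, then $\cS\ge c\,\lambda/N$.
\end{proposition}

We decompose a normalized $\rho$ into layers. For $m\in(0,1)$ define $t(m)$ by $\int\min(\rho,t(m))=m$. Let $E_m:=\{\rho>t(m)\}$ and let $R(m)$ be the radius of a ball of volume $|E_m|$. Then $R$ is non-increasing, $t'=1/|E_m|$ almost everywhere, and
$$
\rho=\int_0^1\frac{\mathbf 1_{E_m}}{|E_m|}\,dm\,,\qquad\int_0^1q\,t^{q-1}\,dm=1\,,\qquad I_\lambda[\rho^\sharp]=\iint k_\lambda\big(R(m),R(m')\big)\,dm\,dm'\,.
$$
The corresponding functions for $\rho_*$ are denoted by $t_*$ and $R_*$. We put
$$
\Theta(r):=\int_0^1\max\big(r,R_*(m)\big)^{\lambda-2}\,dm\,.
$$
By~\eqref{kbounds}, $u$ is $C^1$ on $(0,\infty)$ with $0<u'(r)\le A\,\lambda\,r\,\Theta(r)$. Since $|x|^\lambda$ is a positive multiple of $\int(1-\cos(\xi\cdot x))\,|\xi|^{-N-\lambda}\,d\xi$, the form $I_\lambda$ is nonpositive on measures of zero mass. Applying this to the difference between $\rho_*$ and two masses $1/2$ at $\pm x$, we obtain
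\begin{equation}\label{ulower}
u(x)\ge\tfrac14\,|x|^\lambda+\tfrac12\,(1-\alpha)\,\cC\,.
\end{equation}
In particular, $\rho_*$ is bounded. By~\eqref{EL}, the substitution $|x|=R_*(m)$ gives
\begin{equation}\label{dm}
dm=\frac p{N(1-q)}\,\rho_*\,dx\,.
\end{equation}
We first show that the highest layers of $\rho_*$ do not dominate $\Theta$.

\begin{lemma}\label{top}
Let $m_0:=\frac14\,(48A)^{-3}$. Then, for all $r>0$,
$$
\int_0^{1-m_0}\max(r,R_*)^{\lambda-2}\,dm\ge\tfrac14\,\Theta(r)\,.
$$
\end{lemma}

\begin{proof}
Let $n:=48A$ and choose $r_0$ with $\int_{B_{r_0}}\rho_*=2/n$. Then $\cC\ge\int|x|^\lambda\rho_*\ge r_0^\lambda/2$, so $(2-\alpha)\,|x|^\lambda\le4\,u$ in $B_{r_0}$ by~\eqref{ulower}. Since $\frac\lambda{N(1-q)}=\frac{2-\alpha}q\le3\,(2-\alpha)$, we get from~\eqref{dm} that
$$
dm\le12\,A\,|x|^{2-\lambda}\,\Theta(|x|)\,\rho_*\,dx\qquad\text{in }B_{r_0}\,.
$$
Now $\Theta(s)$ is non-increasing and $s^{2-\lambda}\,\Theta(s)$ is non-decreasing, so $\max(r,s)^{\lambda-2}\,s^{2-\lambda}\,\Theta(s)\le\Theta(r)$ for all $s>0$. Hence the layers with $R_*<r_0$ contribute at most $\Theta(r)/2$ to $\Theta(r)$.

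Next, $2/n=\int\min(1,r_0/R_*)^N\,dm\le|\{R_*\le n\,r_0\}|+1/n$. This implies $\Theta(r)\ge n^{-3}\max(r,r_0)^{\lambda-2}$. So the layers with $R_*\ge r_0$ and $m>1-m_0$ contribute at most $\Theta(r)/4$.
\end{proof}

\begin{lemma}\label{riesz2}
Let $\rho$ be normalized and $\ell:=R(1-m_0)$. There is an $x_0\in\R^N$ such that, with $a(m):=|E_m\setminus B_{R(m)}(x_0)|/|E_m|$,
$$
I_\lambda[\rho]-I_\lambda[\rho^\sharp]\ge c\,\gamma\int_0^1a^2\,R^2\max(R,\ell)^{\lambda-2}\,dm\,.
$$
\end{lemma}

\begin{proof}
Let $\omega_L(x):=\min(|x|^2,L^2)$, $L_0:=16\,\ell$, and let $D_L$ be the difference between the energies of $\rho$ and $\rho^\sharp$ for the kernel $\omega_L$. By Riesz's inequality~\cite[Theorem~3.7]{LL}, every pair of layers gives a nonnegative contribution to such a difference, for any radially non-decreasing kernel. The function $|x|^\lambda-\frac\lambda2\,L_0^{\lambda-2}\,\omega_{L_0}$ is non-decreasing, and $|x|^\lambda=\frac\lambda2\,(2-\lambda)\int_0^\infty\omega_L(x)\,L^{\lambda-3}\,dL$. Hence
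\begin{equation}\label{DL}
I_\lambda[\rho]-I_\lambda[\rho^\sharp]\ge\frac\lambda4\,(2-\lambda)\int_{L_0}^\infty\big(D_L+D_{L_0}\big)\,L^{\lambda-3}\,dL\,.
\end{equation}
For $L\ge L_0$ and $z\in\R^N$ let
$$
\eta_L(z):=\int_{\{R\le L/16\}}\Big(\int_{E_m}\omega_L(x-z)\,dx-\int_{B_{R(m)}}|x|^2\,dx\Big)\frac{dm}{|E_m|}\,.
$$
The term in parentheses is at least $\int_{B_R(z)\setminus E_m}(R^2-|x-z|^2)\,dx$. Among subsets of $B_R(z)$ of given volume, this integral is smallest for an outer annulus. So, if $a$ is defined with center $z$, the integrand of $\eta_L(z)$ is at least
\begin{equation}\label{bathtub}
R^2\int_0^a\big(1-(1-s)^{2/N}\big)\,ds\ge\frac{a^2R^2}{2N}\,.
\end{equation}

\emph{Step 1.} We claim that for each $L\ge L_0$ there is a $z_L$ such that
\begin{equation}\label{eta}
\eta_L(z)\le\omega_L(z-z_L)+C\,D_L\qquad\text{for all }z\,.
\end{equation}
By scaling let $L=1$. The layers with $R\le1/16$ have total mass at least $m_0$. Let $\sigma$ be their sum, normalized to mass one, and let $X$, $X'$ be independent with density $\sigma$. Then $m_2:=\int|x|^2\sigma^\sharp\le2^{-8}$ and
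$$
D:=\E\,\omega_1(X-X')-2\,m_2\le D_1/m_0^2\,.
$$
If $D\ge2^{-8}$, then~\eqref{eta} is trivial. Otherwise there is a $z'$ with $\E\,\omega_1(X-z')\le3\cdot2^{-8}$. Let $\Omega:=B_{1/2}(z')$. By Markov's inequality, $\pi:=\mathbb P(X\notin\Omega)\le\frac3{64}$ and $\mathbb P(|X-z'|\le\frac14)\ge\frac{13}{16}$. Let $z_1$ be the barycenter of $\sigma\mathbf 1_\Omega$ and
$$
\Delta:=\int_\Omega|x-z_1|^2\sigma-m_2\,.
$$
The function $\sigma^\sharp-(\sigma\mathbf 1_\Omega)^\sharp$ is nonnegative, has mass $\pi$ and is supported in $B_{1/16}$. Hence $\Delta\ge-2^{-8}\pi$. Moreover,
$$
D+2\,m_2\ge2\,(1-\pi)\,(m_2+\Delta)+2\,\pi\cdot\tfrac{13}{16}\cdot\tfrac1{16}\,,
$$
and so $D\ge2\,(1-\pi)\,(\Delta+2^{-8}\pi)+22\cdot2^{-8}\pi$. Thus $\pi\le12\,D$ and $|\Delta|\le D$. Now~\eqref{eta} follows from $\eta_1(z)\le\E\,\omega_1(X-z)-m_2\le\min(1,\Delta+|z-z_1|^2+\pi)$.

\emph{Step 2.} We claim that there is a random point $x_0$ such that
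\begin{equation}\label{center}
\E\,\omega_L(x_0-z)\le C\,\big(\eta_L(z)+D_{L_0}\big)\qquad\text{for all }z\text{ and all }L\ge4L_0\,.
\end{equation}
Let $L_0=1$ and use the notation of Step~1. Since every layer contributes a nonnegative amount to $\eta_L$, we have $\eta:=\E\,\omega_L(X-z)-m_2\le\eta_L(z)/m_0$. If $D\ge2^{-8}$, then $m_2\le D$ and we take $x_0=X$. Otherwise we take $x_0=z_1$. If $|z-z_1|\le L-1$, then $\eta\ge\Delta+(1-\pi)\,|z-z_1|^2$. If $|z-z_1|>L-1$, then $|x-z|\ge L/2$ in $\Omega$ and $\eta\ge L^2/8$. This proves~\eqref{center}.

\emph{Step 3.} Taking $z=z_L$ in~\eqref{center} and using~\eqref{eta} twice, we get $\E\,\eta_L(x_0)\le C\,(D_L+D_{L_0})$. By~\eqref{DL}, some realization of $x_0$ satisfies
$$
I_\lambda[\rho]-I_\lambda[\rho^\sharp]\ge c\,\lambda\,(2-\lambda)\int_{4L_0}^\infty\eta_L(x_0)\,L^{\lambda-3}\,dL\,.
$$
We insert~\eqref{bathtub} and, for each layer, integrate over $L\ge64\max(R,\ell)$.
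\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Let $\rho$ be normalized and translated so that $x_0=0$. On $(0,1)$ we define the weights
$$
g:=q\,t_*^{q-1}\,,\qquad w(m):=\frac2{\lambda\,\cC}\,R_*(m)\int_0^1\partial_Rk_\lambda\big(R_*(m),R_*(m')\big)\,dm'
$$
and the ratios
$$
y:=\frac t{t_*}\,,\qquad f:=y^{q-1}\,,\qquad\zeta:=\frac{t'/t}{t_*'/t_*}\,,\qquad\xi:=\Big(\frac R{R_*}\Big)^\lambda=(y\,\zeta)^{-\gamma}\,.
$$
Note that $\int g=\int gf=1$. By~\eqref{dm}, $g\,dm=(p/\beta)\,\rho_*^q\,dx$. By~\eqref{kbounds}, $\int\partial_Rk_\lambda\,dm'\ge u'(R_*)/(6A)$. Together with~\eqref{EL}, and with $p$ evaluated at $R_*$, this gives
\begin{equation}\label{weights}
w\ge\frac p{6A\beta}\,g\,,\qquad\int_0^1\frac\beta p\,g\,dm=1\,,\qquad\int_0^1\frac{g^2}w\,dm\le6A\,.
\end{equation}

\emph{Step 1.} We convert the gain in Lemma~\ref{riesz2} into larger radii. Let $\widehat R(m,m')^\lambda:=R(m)^\lambda\,(1+c_1\,\gamma\,a(m)^2)$ if $m'<1-m_0$, and $\widehat R(m,m'):=R(m)$ otherwise. For $S\ge\ell$ and $c_1\le1/2$, \eqref{kbounds} gives
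$$
k_\lambda(\widehat R,S)-k_\lambda(R,S)\le2\,A\,c_1\,\gamma\,a^2R^2\max(R,\ell)^{\lambda-2}\,.
$$
So for a small constant $c_1$, Lemma~\ref{riesz2} implies $I_\lambda[\rho]\ge\iint k_\lambda\big(\widehat R(m,m'),R(m')\big)\,dm\,dm'$. By convexity and homogeneity,
$$
\lambda\,k_\lambda(R,S)\ge R_*\,\partial_Rk_\lambda(R_*,S_*)\,(R/R_*)^\lambda+S_*\,\partial_Sk_\lambda(R_*,S_*)\,(S/S_*)^\lambda\,.
$$
We use this with $R_*=R_*(m)$ and $S_*=R_*(m')$. By Lemma~\ref{top} and~\eqref{kbounds}, the range $m'<1-m_0$ accounts for at least a fraction $1/(24A)$ of $w(m)$. Therefore
\begin{equation}\label{step1}
1+\delta\ge\int_0^1w\,\xi\,\big(1+c\,\gamma\,a^2\big)\,dm\,.
\end{equation}

\emph{Step 2.} The average of $u$ over $B_R$ is $\int k_\lambda(R,R_*(m'))\,dm'-\frac\alpha2\,\cC$. Hence $w\,|B_{R_*}|=\frac{2N}{\lambda\,\cC}\int_{B_{R_*}}\big(u(R_*)-u\big)\,dx$. This quantity vanishes at $m=1$, and by~\eqref{EL} its derivative with respect to $m$ is $-g/t_*$. Thus
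$$
w(m)=t_*'(m)\int_m^1\frac g{t_*}\,dm'\,.
$$
Next, we have
$$
\xi\,t_*'=\big(t_*\,y^{-\gamma}\big)'+G\,t_*'\,,\qquad G:=y^{-\gamma}\big(\zeta^{-\gamma}-1+\gamma\,(\zeta-1)\big)\ge\gamma\,y^{-\gamma}\Lambda(\zeta)\,.
$$
Since $t(m)=\int_0^m\xi^{-1/\gamma}\,t_*'$, Jensen's inequality gives $t_*\,y^{-\gamma}\le\int_0^m\xi\,t_*'$, which tends to $0$ as $m\to0$ by~\eqref{step1}. So $\int_0^m\xi\,t_*'=t_*\,y^{-\gamma}+\int_0^mG\,t_*'$. We multiply by $g/t_*$ and integrate to find $\int w\,\xi=\int g\,y^{-\gamma}+\int w\,G$. Since $\Lambda(\zeta)+\zeta^{-\gamma}a^2\ge c\,(\Lambda(\zeta)+a^2)$, we arrive at
$$
\delta\ge\Big(\int g\,y^{-\gamma}-1\Big)+c\,\gamma\int w\,y^{-\gamma}\big(\Lambda(\zeta)+a^2\big)\,.
$$
Here $y^{-\gamma}=f^\nu$ with $\nu:=\gamma/(1-q)=2-\alpha+\gamma>1+\gamma$. The first term is therefore at least $\gamma\int gf\log f$, to which Pinsker's inequality applies. It is also the integral against $g$ of
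$$
z-1-\nu\,(z^{1/\nu}-1)\ge\tfrac\gamma{24}\min(1,|z-1|)^2\,,\qquad z=y^{-\gamma}\,.
$$
The last bound holds because the left side is convex, with second derivative at least $\gamma/12$ on $(0,2]$.

We may assume that $\delta<\gamma$. Let $\epsilon\in(0,1)$ satisfy $\epsilon^2\ge\delta/\gamma$, and let $\mathcal G:=\{y^{-\gamma}>1/2\}$. We have shown that
\begin{equation}\label{step2}
\begin{gathered}
\int g\,|f-1|\le C\epsilon\,,\qquad\int g\min(1,|y^{-\gamma}-1|)^2\le C\epsilon^2\,,\\
\int_{\mathcal G^c}g\le C\epsilon^2\,,\qquad\int_{\mathcal G}w\,\big(\Lambda(\zeta)+a^2\big)\le C\epsilon^2\,.
\end{gathered}
\end{equation}
By~\eqref{weights}, \eqref{step2} and the Cauchy--Schwarz inequality,
$$
\|\rho^q-(\rho^\sharp)^q\|_1\le2\int gfa\le C\epsilon\,.
$$
It remains to prove that $\dist[\rho^\sharp]\le C\epsilon$.

\emph{Step 3.} Let $N=1$. Then $R_*/R=y\,\zeta$, and comparing layer by layer we find
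$$
\|(\rho^\sharp)^q-\rho_*^q\|_1\le\int g\,|f-1|+2\int g\min(1,|y\,\zeta-1|)\,.
$$
Since $\min(1,|y\,\zeta-1|)\le C\min(1,|y^{-\gamma}-1|)+2\,\Lambda(\zeta)^{1/2}$, this is at most $C\epsilon$.

\emph{Step 4.} Let $N\ge2$. By Lemma~\ref{kernel}, $u$ is an increasing convex function of $r^\lambda$. Hence $r\,u'-\beta'u$ is increasing for every $\beta'<\lambda$, and so $\min(p,\beta)$ is non-decreasing in $r$. Define $m_1$ by $\int_{m_1}^1g=\epsilon$. By this monotonicity and the identity in~\eqref{weights}, we have $p\ge\epsilon\beta$ on $(0,m_1)$, and therefore $w\ge\epsilon\,g/6$ there. By~\eqref{Lambda}, $|\zeta-1|\le2\,\Lambda(\zeta)^{1/2}+4\,\Lambda(\zeta)$. So~\eqref{weights} and~\eqref{step2} give
\begin{equation}\label{zeta}
\int_{\mathcal G\cap(0,m_1)}g\,|\zeta-1|\le C\epsilon\,.
\end{equation}

Under $g\,dm$, the variable $s=\log t_*$ has the density $h(s)=q\,e^{qs}\,|\{\rho_*>e^s\}|$. It is unimodal, because the derivative of $r^N\rho_*^q$ has the sign of $\beta-p$. Likewise, under $gf\,dm$ the variable $\log t$ has the density $h_1(s)=q\,e^{qs}\,|\{\rho>e^s\}|$. The superlevel sets of symmetric non-increasing functions are concentric balls, so $\|h_1-h(\cdot-s_1)\|_1$ is the $\mathrm L^1$ distance between $(\rho^\sharp)^q$ and $\tau^N\rho_*^q(\tau\,\cdot)$, where $\tau^N=e^{qs_1}$.

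Let $\widehat y(m):=\min\big\{y(\min(m,m_1)),2^{1/\gamma}\big\}$ and $T(s):=s+\log\widehat y$. On $\mathcal G\cap(0,m_1)$ we have $T=\log t$ and $T'=\zeta$. Elsewhere $T'=1$ almost everywhere. By~\eqref{step2} and the choice of $m_1$, $\|h_1-T_\#h\|_1\le C\epsilon$. By Lemma~\ref{oneD} and~\eqref{zeta}, $\|T_\#h-h(\cdot-s_1)\|_1\le C\epsilon$, where $s_1$ is the value of $\log\widehat y$ at the mode of $h$. Hence $\dist[\rho^\sharp]\le C\epsilon$.
\end{proof}

\section{Additional results}

We now prove the upper bound in Theorem~\ref{main}, and then Theorem~\ref{entropy}. If we add to $\rho$ a bump of mass $M$ concentrating at the origin, the $q$-th powers converge to $\rho^q$ in $\mathrm L^1$. Therefore~\eqref{stab} extends to
\begin{equation}\label{relaxed}
\mathcal Q[\rho,M]\ge\cC\,\big(1+\cS\,\dist[\rho]^2\big)\qquad\text{for all }M\ge0\,.
\end{equation}
In particular, the regular part of every relaxed minimizer is a multiple of a translate of a dilate of $\rho_*$, so $\dist$ does not depend on the minimizer that we fixed. Together with Propositions~\ref{large} and~\ref{small}, the next result completes the proof of Theorem~\ref{main}.

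\begin{proposition}\label{upper}
We have $\cS\le\lambda/(2Nq)$. Moreover, \eqref{stab} fails for every positive constant if the exponent $2$ is replaced by a smaller one.
\end{proposition}

\begin{proof}
For $0<\epsilon<1$ let $\chi_j(x):=\operatorname{sign}\sin(jx_1)$ and $\rho_j:=(1+\epsilon\chi_j)^{1/q}\rho_*$. Then $\int\rho_j^q=1$. With $\vartheta:=\frac12\big((1+\epsilon)^{1/q}+(1-\epsilon)^{1/q}\big)$, the Riemann--Lebesgue lemma gives $\mathcal Q[\rho_j,\vartheta M_*]\to\vartheta^{2-\alpha}\,\cC$ as $j\to\infty$.

Since $\dist[\rho_j]\le\epsilon<2$, almost optimal parameters $(a_j,\tau_j)$ in the definition of $\dist[\rho_j]$ stay in a compact subset of $\R^N\times(0,\infty)$. The corresponding functions $F_j:=\tau_j^N\rho_*^q(\tau_j(\cdot-a_j))$ are thus relatively compact in $\mathrm L^1$, and $\|\rho_j^q-F_j\|_1\ge\int\chi_j\,(\rho_j^q-F_j)\to\epsilon$. Hence $\dist[\rho_j]\to\epsilon$. Both claims now follow from~\eqref{relaxed}, and from its analogue for other exponents, because
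$$
\vartheta^{2-\alpha}=1+\frac\lambda{2Nq}\,\epsilon^2+o(\epsilon^2)\qquad\text{as }\epsilon\to0\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Here constants depend on $N$, $\lambda$ and $q$. The case $2\le\lambda\le4$ is contained in the proof of Proposition~\ref{large}. In general there is an $a$ with $\int|x-a|^\lambda\rho\le I_\lambda[\rho]$, so the infimum in the theorem is at most $C\,(1+\delta)$. We may therefore assume that $\delta$ is small.

\emph{Step 1.} Let $\sigma$ be the translate of $\rho$ used in the proof of Proposition~\ref{small} if $\lambda<2$, and let $\sigma:=\rho^\sharp$ if $\lambda>4$. We claim that no dilation is needed, that is,
$$
\theta:=\|\sigma^q-\rho_*^q\|_1\le C\sqrt\delta\,.
$$
For $\lambda<2$ and $N=1$ this was proved above. In the other cases $h$ is bounded and unimodal, so it suffices to bound the shift $T(s_0)-s_0$ in Lemma~\ref{oneD} by $C\sqrt\delta$. On a fixed small interval around $s_0$ the density $h$ is bounded from below. Hence $T(s)-s$ has oscillation at most $C\sqrt\delta$ there, by~\eqref{zeta} or by~\eqref{radialbound} with $\sigma_1=\sigma_2=\sigma$. So we need only one point of this interval where $|T(s)-s|\le C\sqrt\delta$.

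For $\lambda<2$ the second bound in~\eqref{step2} provides such a point. For $\lambda>4$, the derivation of~\eqref{radialbound} discarded the term $2\int|x|^\lambda\rho_*\,(e^z-1-z)$, where $z=(\lambda-\beta)\,\phi-b\log T'$. This term is therefore at most $\cC\,\delta$. Hence there is a point in the interval where $|z|+|T'-1|\le C\sqrt\delta$, and there $|\phi|\le C\sqrt\delta$.

\emph{Step 2.} Let $H:=H[\sigma|\rho_*]$ and $f_\pm:=(\sigma-\rho_*)_\pm$. Since $q\,(1-s)\le1-s^q$ on $[0,1]$,
\begin{equation}\label{fpm}
\int\rho_*^{q-1}f_-\le\theta/q\,,\qquad\int\rho_*^{q-1}f_+\le H+\theta/q\,.
\end{equation}
The quantity $I_\lambda[\sigma-\mu_*]$ is the energy of $f_+-f_-$ for the kernel $|x-y|^\lambda$ if $\lambda<2$, and for the kernel $K$ if $\lambda>4$. By~\eqref{ulower} and~\eqref{K}, these kernels lie between $0$ and $C\,u(x)\,u(y)$. Keeping only the cross terms, we get $I_\lambda[\sigma-\mu_*]\ge-C\,\theta\,(H+\theta)$. Now~\eqref{identity} and Step~1 give $H\le C\delta$ for small $\delta$. This proves the theorem for $\lambda<2$.

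\emph{Step 3.} Let $\lambda>4$ and $\int x\,\rho=0$. Since $\theta$ is small, $\int|y|^{\lambda-2}\rho^\sharp\ge c$. By~\eqref{K} it follows that $u'\le C\,(r+r^{\lambda-1})\le C'\,U_{\rho^\sharp}'$. So $C'\,U_{\rho^\sharp}-u$ is radially non-decreasing, and Lemma~\ref{riesz1} gives
$$
\int u\,(\rho-\rho^\sharp)\le C'\int U_{\rho^\sharp}\,(\rho-\rho^\sharp)\le C\delta\,.
$$
By~\eqref{EL} and Step~2, $H[\rho|\rho_*]\le C\delta$.
\end{proof}

\begin{remark}
Theorem~\ref{entropy} detects the Dirac mass. Let $M_*>0$, so that $\lambda>2$ and $u\ge c\,|x|^2$. If $\rho$ is normalized and $\delta\le1$, then Theorem~\ref{entropy}, Lemma~\ref{pinsker} and~\eqref{fpm} give $\int|x|^2\,(\rho-\rho_*)_+\le C\sqrt\delta$ after a translation. Since $\int(\rho-\rho_*)_+\ge M_*$, the ball $B_r$ carries a mass of at least $M_*-C\sqrt\delta/r^2$.
\end{remark}

\begin{remark}\label{open}
By Theorem~\ref{main}, $\cS$ is comparable to $\lambda/N$ with universal constants if $\lambda\le4$ and $N\ge2$. We do not know whether $\cS\ge c\,\lambda/N$ holds with a universal $c$ for all parameters. For $\lambda>4$, Lemma~\ref{radial} gives this bound with $c=1/16$ on symmetric non-increasing functions. The exponential loss in $\kappa_\lambda$ comes only from Lemma~\ref{riesz1}.
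\end{remark}

\end{document}
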